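# Quantum memory based on recoil-induced resonances

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the atomic memory based on recoil-induced resonances with the probe and forward four-wave-mixing fields quantized and allowed to act back on the atoms. When both fields are phase matched, one combination of them crosses the cloud unchanged. This extends the non-volatility of the memory, so far derived to first order, to all orders and any optical depth. It also implies that the usual write–read sequence cannot store entanglement. We then show that the same interaction can provide a quantum memory at any temperature. For three excitation pulses with homodyne feed-forward and a harmonic trap, we obtain a nonperturbative error bound that includes finite atom number and spontaneous recoil and can be made arbitrarily small. For a large free cloud, with no trap or echo, we optimize over all ways of decoding the retrieved light. As the dimensionless reading strength $K$ grows, the added noise tends to zero before, and to infinity after, a storage time asymptotic to $\sqrt{2\ln K}/\pi$ Doppler times.

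## I. Introduction

An atom that transfers a photon between two beams must recoil, so its motion couples the beams even when it has a single ground state. The resulting recoil-induced resonance (RIR) was predicted by Guo *et al.* [1] and first observed in cold cesium [2]. In optically thick samples the scattered light acts back on the motion, leading to collective gain and bistability [3,4].

De Almeida *et al.* used RIR to store light and found that reading does not erase the memory [5]. Capella *et al.* [6] explained this non-volatility by a calculation of first order in the two-photon coupling, with prescribed classical fields. They also showed that the probe and forward four-wave-mixing (FFWM) signals should be retrieved with equal amplitudes, and suggested quantum applications. Related work treats spontaneous scattering and atom–photon entanglement [7]. To our knowledge, two questions remain open. Does non-volatility survive when the retrieved light acts on the atoms? Can the motion of a thermal cloud store an unknown quantum state of light?

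Several tools for the second question exist in other contexts. Quantum nondemolition (QND) coupling with feed-forward has stored light in atomic spins [8]. Such interfaces can tolerate a noisy target [9] and have been proposed for mechanical oscillators [10]. State transfer to a tightly trapped atom is also known [11]. These schemes address a discrete material mode, whereas a thermal gas has a continuum of highly occupied modes that dephase. Motional dephasing is usually countered by trap revivals [12], or by rephasing and dressing fields [13].

The aim of the present work is to answer both questions. We first obtain exact versions of the two predictions of Ref. [6] and show that their common cause makes that memory classical. We then adapt the QND approach of Refs. [8,9] to a thermal gas, without linearizing the atomic motion. Finally, we determine how long a free cloud keeps a quantum state retrievable when nothing is done to rephase it.

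Section II presents the model and its solution. Section III derives the two storage results, Sec. IV discusses their requirements, and Sec. V concludes.

## II. Theoretical model

We consider $N$ noninteracting two-level atoms of mass $m$ and a far-detuned, undepleted excitation beam of wave number $k$ along $z$. The probe field $a$ and the FFWM field $b$ have transverse wave vectors $\pm q\hat y$. As in Ref. [6], the beams are plane waves. The atoms are initially independent, uniform in $y$, and Maxwellian with $u=\sqrt{k_BT/m}$.

We assume that both weak fields are phase matched, which for a cloud of length $L$ means $q^2L/k\ll1$. Scattering into other modes, at a rate $\Gamma_{sc}$ per atom, is described by independent Poissonian kicks. Their $y$ components are symmetric, with mean square $\xi(\hbar k)^2$ and $\xi\le1$.

We use the variables
$$\phi=qy,\qquad \zeta=\frac{p_y}{\hbar q},\qquad \tau=\frac{\hbar q^2t}{m},\qquad \Theta=\langle\zeta^2\rangle=\frac{mk_BT}{(\hbar q)^2}.$$
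Then $[\phi,\zeta]=i$, and free flight maps $\phi$ to $\phi+\tau\zeta$.

### A. The writing phase.

We eliminate the excited state and keep the light shift to first order in the weak fields:
$$H=\sum_j\frac{p_j^2}{2m}+\hbar g_0(t)\sum_j\left[(a+b^\dagger)e^{i\phi_j}+{\rm h.c.}\right].\tag{1}$$
The fields are evaluated at each atom and normalized by $[a(t),a^\dagger(t')]=\delta(t-t')$. Here $g_0^2=\Gamma_{sc}\sigma_0/4A$ is the one-atom scattering rate into either mode, with $\sigma_0$ the resonant cross section and $A$ the beam area. With the optical depth $d=N\sigma_0/A$, define
$$X=\frac{a+b^\dagger}{\sqrt2},\quad P=\frac{a-b^\dagger}{i\sqrt2},\quad Q=\frac1{\sqrt N}\sum_je^{-i\phi_j},\quad g^2=2Ng_0^2=\frac{d\,\Gamma_{sc}}2.\tag{2}$$
We have $[X(t),P^\dagger(t')]=i\delta(t-t')$, while $[X,X^\dagger]$, $[P,P^\dagger]$ and $[X,P]$ vanish for all pairs of times. Either complex variable, $X$ or $P$, can thus be measured by homodyning the modes $(a\pm b)/\sqrt2$.

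On crossing atom $j$, the field $a$ changes by $-ig_0e^{-i\phi_j}$ and $b^\dagger$ changes by the opposite amount. Denoting outputs by primes and neglecting the transit time, we find
$$X'=X,\qquad P'=P-gQ.\tag{3}$$
This cancellation is analogous to Raman gain suppression by Stokes–anti-Stokes coupling [14].

Every atom therefore feels only the *incident* $X(t)$, and these operators all commute. In their eigenbasis, the atoms move independently in the prescribed potential
$$\frac{\hbar g}{\sqrt N}\left[X(t)e^{i\phi}+X^*(t)e^{-i\phi}\right].\tag{4}$$
This reduction holds for any state of the light, any $N$ and any $d$.

Consider now a pulse during which the atoms do not move. It has strength $\kappa^2=\int g^2dt=d\eta/2$, where $\eta=\int\Gamma_{sc}dt$. For pulse $l$ we define $X_l=\kappa^{-1}\int gX\,dt$, and likewise $P_l$, $a_l$, $b_l$. In vacuum, $\langle|X_l|^2\rangle=\langle|P_l|^2\rangle=1/2$.

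The pulse gives $P_l'=P_l-\kappa Q$. It multiplies each atomic wave function by $e^{-iV(\phi)}$, where $V=2|\beta|\cos(\phi+\vartheta)$ and $\beta=|\beta|e^{i\vartheta}=\kappa X_l/\sqrt N$. After a flight $\tau$, the operator $e^{-i\phi}$ has become
$$e^{iV}e^{-i(\phi+\tau\zeta)}e^{-iV}=e^{-i\tau\zeta/2}\,e^{-i\phi}\,e^{-4i|\beta|\sin(\tau/2)\sin(\phi+\vartheta)}\,e^{-i\tau\zeta/2}.$$
In a state diagonal in momentum, only the $\phi$-independent Fourier term of the middle factors contributes. We obtain the Bessel signal familiar from atom interferometry [15],
$$\langle e^{-i\phi(\tau)}\rangle=-e^{i\vartheta}J_1\!\big(4|\beta|\sin\tfrac\tau2\big)\,\langle e^{-i\tau\zeta}\rangle.\tag{5}$$
Its linear term gives $\langle Q\rangle=-\chi\kappa X_l$, with the impulse response
$$\chi=2\sin(\tau/2)\,\langle e^{-i\tau\zeta}\rangle.\tag{6}$$
Without spontaneous recoil, $\langle e^{-i\tau\zeta}\rangle=e^{-\Theta\tau^2/2}$. Convolving $\chi$ with a classical probe proportional to $e^{-i\delta t}$ gives the first-order theory of Ref. [6].

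### B. The dark phase.

In the sequence of Refs. [5,6], the light transmitted during writing is not used in the retrieval. Tracing it out in the eigenbasis of $X$ leaves the atoms in the state
$$\rho_{\rm at}=\int{\rm Tr}\left[\rho_{\rm light}\,\Pi(dX)\right]\rho_{\rm at}[X].\tag{7}$$
Here $\Pi$ is the joint spectral measure of the $X(t)$, and $\rho_{\rm at}[X]$ is the state produced by the potential (4) and the kicks.

Equation (7) describes a measurement followed by a preparation, so it is an entanglement-breaking channel [16]. *If the transmitted light is discarded, no later operation on the atoms yields a quantum memory, whatever the temperature, optical depth or pulse shape.* In particular, the mean fidelity for broadly distributed coherent states cannot exceed $1/2$ [17].

We will consider two kinds of dark evolution. One is free flight. The other is a harmonic potential along $y$, applied for an integer number of periods. Its propagator is the identity up to a phase, which is the origin of the revivals in Ref. [12].

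### C. The reading phase.

Let the excitation beam be turned on at $t_2$, with $a$ and $b$ in vacuum and the atoms in an arbitrary state. Then $X(t)$ is complex white noise of strength $1/2$. Averaging over it in Eq. (4) adds to the one-atom master equation the term
$$g_0^2\left(e^{i\phi}\rho e^{-i\phi}+e^{-i\phi}\rho e^{i\phi}-2\rho\right).$$
This is ordinary one-atom scattering into $a$ and $b$, with no dependence on $N$.

Let $\gamma=\Gamma_{sc}+2g_0^2$ be the total kick rate. A kick $\delta p$ at time $t'$ multiplies $e^{-i\phi(t)}$ by $e^{-iq\,\delta p(t-t')/m}$. The Poisson average gives
$$\langle Q(t)\rangle=\langle Q(t)\rangle_{\rm dark}\exp\left\{-\int_{t_2}^t dt'\,\gamma(t')\left\langle1-\cos\frac{q\,\delta p\,(t-t')}{m}\right\rangle\right\},\tag{8}$$
where "dark" denotes free evolution without reading. By Eq. (3), $\langle a'\rangle=-ig\langle Q\rangle/\sqrt2$ and $\langle b'\rangle=-ig\langle Q\rangle^*/\sqrt2$. Both photon fluxes equal $g^2\langle Q^\dagger Q\rangle/2$.

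*The two retrieved signals are therefore equal, and reading affects the mean grating only through single-atom recoil, to all orders in the writing fields and at any optical depth.* For constant $\gamma$, the exponent in Eq. (8) is at most $\gamma(\hbar kq/m)^2(t-t_2)^3/6$ in magnitude. For the geometry and the $75\,\mu$s reading time of Ref. [6], this is below $2\times10^{-4}$ per photon scattered by an atom.

## III. Protocols and results

To escape Eq. (7), we measure the transmitted light. The signal occupies the modes $a_1,b_1$ of a short writing pulse at $t=0$, and we record
$$M_1=P_1'=P_1-\kappa Q(0).\tag{9}$$
The variable $X_1$ is now stored in the atomic momenta. The variable $P_1$ is stored in the correlation between $M_1$ and the thermal density fluctuation $Q(0)$.

We work in the Heisenberg picture, with $\Psi$ a purification of the complete initial state. We quantify the error by
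$$\epsilon_a=\|(a_{\rm out}-a_1)\Psi\|,\qquad \epsilon_b=\|(b_{\rm out}-b_1)\Psi\|.$$
For a coherent probe $|\alpha\rangle$, $\epsilon_a^2=\langle(a_{\rm out}-\alpha)^\dagger(a_{\rm out}-\alpha)\rangle$ is the number of added photons. The fidelity then obeys $F\ge1-\epsilon_a^2$.

### A. Storage in a harmonic trap.

The sequence uses three pulses of equal strength $\kappa$:

1. Apply the writing pulse and record $M_1$.
2. Apply the trap for any integer number of periods, then turn it off.
3. Apply the reading pulse, with $a_2,b_2$ in a two-mode squeezed vacuum: $\langle|P_2|^2\rangle=e^{-2r}/2$ and $\langle|X_2|^2\rangle=e^{2r}/2$. Ordinary vacuum, $r=0$, is allowed.
4. After a free flight $\tau$, apply a third pulse with vacuum input and record $M_3=P_3-\kappa Q_3$, where $Q_3$ is the grating at that instant.

We invert the sign of the outgoing second pulse and displace it according to the two records:
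$$X_{\rm out}=-X_2'+\frac{M_3}{\chi\kappa^2},\qquad P_{\rm out}=-P_2'+M_1.\tag{10}$$
Here $\chi$ is given by Eq. (6), with the recoil of the first two pulses included in $\zeta$.

Kicks do not change positions, and the trap restores them. The first two pulses therefore see the same operator $Q$, which cancels in $P_{\rm out}$. Their kicks add, so the atoms depend on the light only through $W=X_1+X_2$. Hence, exactly,
$$P_{\rm out}=P_1-P_2,\qquad X_{\rm out}=X_1+\frac{P_3}{\chi\kappa^2}-\frac{Q_3+\chi\kappa W}{\chi\kappa}.\tag{11}$$

We first bound $\chi$ from below. Averaging over the kicks as in Eq. (8), and using $1-\cos x\le x^2/2$, gives
$$\langle e^{-i\tau\zeta}\rangle\ge\exp\left[-(\Theta+2\eta\xi k^2/q^2)\tau^2/2\right].$$
Also, $\sin x\ge xe^{-x^2/2}$ for $0\le x\le1$. We define
$$\Lambda=\Theta+\frac14+2\eta\xi\frac{k^2}{q^2}$$
and choose $\tau=\Lambda^{-1/2}\le2$. Then
$$\chi\ge\tau e^{-\Lambda\tau^2/2}=(e\Lambda)^{-1/2}.\tag{12}$$

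Next, let $\mu(W)$ be the average of $Q_3$ over the atoms and recoils at fixed $W$. Write $Q_3+\chi\kappa W=D+B$, with $D=Q_3-\mu(W)$ and $B=\mu(W)+\chi\kappa W$. At fixed $W$, $\sqrt NQ_3$ is a sum of $N$ independent variables of unit modulus. Thus
$$\|D\Psi\|^2\le1.\tag{13}$$
For $B$ we use Eq. (5) with $\beta=\kappa W/\sqrt N$. The argument of the Bessel function obeys $z\le2\kappa\tau|W|/\sqrt N$, and $|J_1(z)-z/2|\le z^3/16$ for all $z\ge0$. Therefore
$$\frac{|B|}{\chi\kappa}\le|W|\frac{z^2}8\le\frac{\kappa^2|W|^3}{2N\Lambda}.\tag{14}$$

Since $a=(X+iP)/\sqrt2$, Eq. (11) gives
$$\sqrt2\,(a_{\rm out}-a_1)=-\left(iP_2+\frac B{\chi\kappa}\right)-\frac D{\chi\kappa}+\frac{P_3}{\chi\kappa^2}.$$
Applied to $\Psi$, these three terms give orthogonal vectors. Indeed, the first acts only on pulses 1 and 2. The second has zero average over atoms and recoils at every $W$. The third has zero mean and is the only one acting on pulse 3. The same argument applies to $b=(X^\dagger+iP^\dagger)/\sqrt2$.

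Using Eqs. (12)–(14) and setting $w=\langle|X_1+X_2|^6\rangle^{1/2}$, we arrive at
$$\boxed{\;\epsilon_a^2,\ \epsilon_b^2\le\frac14\left(e^{-r}+\frac{\kappa^2w}{\sqrt2\,N\Lambda}\right)^2+\frac{e\Lambda}{2\kappa^2}\left(1+\frac1{2\kappa^2}\right).\;}\tag{15}$$
This is our first storage result. *Equation (15) holds for every temperature, atom number and number of trap periods, and for every input state with finite $w$.* It involves no linearization or Gaussian approximation of the atoms. Moreover,
$$\frac{\Lambda}{\kappa^2}=\frac{2\Theta+1/2}{d\eta}+\frac{4\xi k^2}{q^2d},$$
so optical depth overcomes both thermal noise and recoil. Taking $N$ and then $d$ large gives $F\ge1-e^{-2r}/4$. This is $3/4$ with no squeezing, above the classical limit, and it tends to one with squeezing.

The bound also controls nonclassical inputs. Let $U$ be the isometry from the input probe mode to the output probe mode and everything else. Suppose $\epsilon_a\le\epsilon<1$ for the Fock states $|0\rangle,\dots,|n\rangle$.

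The case of $|0\rangle$ provides a unit vector $|v\rangle$ of the other systems with $c_0=\langle0,v|U|0\rangle\ge1-\epsilon^2$. For $c_l=\langle l,v|U|l\rangle$ we have
$$\sqrt l\,(c_l-c_{l-1})=\langle l-1,v|(aU-Ua)|l\rangle,$$
so $|c_l-c_{l-1}|\le\epsilon/\sqrt l$ and ${\rm Re}\,c_l\ge1-\epsilon^2-2\epsilon\sqrt n$. A maximally entangled state of these $n+1$ levels and a reference is thus retrieved with fidelity
$$F\ge\Big|\sum_l\frac{c_l}{n+1}\Big|^2\ge\left(1-\epsilon^2-2\epsilon\sqrt n\right)^2,\tag{16}$$
whenever the last bracket is positive. This fidelity also tends to one.

### B. Storage in a free cloud.

We now remove the trap, as in Ref. [6]. After the writing pulse and the measurement (9), the atoms fly freely for a time $t_s$. The excitation beam is then left on at constant $g$, with vacuum input. We allow any *decoder*, meaning any quantum operation on the retrieved light and the record $M_1$.

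In this subsection, time is measured in units of the Doppler time $1/qu$. The reading strength is $K=g^2$, which equals $d\Gamma_{sc}/2qu$ in ordinary units. We set $\nu=\Theta^{-1/2}$, so that $\tau=\nu t$.

#### 1. Retrieved field.

We take the limit $N,d\to\infty$ at fixed $\kappa$ and $K$. Spontaneous recoil then vanishes. The potential (4) is of order $N^{-1/2}$, so only the linear response survives in $Q$. The free grating $Q^0(t)$ becomes Gaussian by the quantum central limit theorem [18]. For $t>t_s$,
$$Q(t)=Q^0(t)-\kappa\chi(t)X_1-g\int_{t_s}^t\chi(t-t')X(t')\,dt',\qquad \chi(t)=2\sin\frac{\nu t}2\,e^{-t^2/2}.$$

From $\langle e^{-i(\phi+\tau\zeta)}e^{i\phi}\rangle=e^{-i\tau/2-\Theta\tau^2/2}$ we get $[Q^0(t),Q^{0\dagger}(0)]=-i\chi(t)$. The symmetrized correlation is $C(t)=\cos(\nu t/2)e^{-t^2/2}$. With $\hat f(\omega)=\int fe^{i\omega t}dt$,
$$S\equiv\hat C=\sqrt{2\pi}\,e^{-\nu^2/8-\omega^2/2}\cosh\frac{\nu\omega}2,\qquad\hat\chi=2iS\tanh\frac{\nu\omega}2.\tag{17}$$

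Because $X'=X$, the back action of the reading can be subtracted from the output, as in variational measurements [19]. We define
$$Y(t)=-\frac{P'(t)}g+g\int_{t_s}^t\chi(t-t')X'(t')\,dt'=Y^0(t)-\kappa\chi(t)X_1,\tag{18}$$
where $Y^0=Q^0-P/g$. The pair $X,Y$ determines all output quadratures. The field $X$ contains no signal and has no symmetrized correlation with $Y$ or $M_1$. The noise $Y^0$ has symmetrized spectrum $S+\sigma^2$, with $\sigma^2=1/2K$.

We factorize this spectrum by Wiener's method [20]. Let
$$\ell=\frac12\ln\left(1+\frac S{\sigma^2}\right),\qquad\psi(\omega)=\frac1\pi\,{\rm PV}\!\int\frac{\ell(x)}{\omega-x}dx,\qquad G=\sigma e^{\ell+i\psi}.$$
Then $|G|^2=S+\sigma^2$, and both $G$ and $1/G$ are bounded and analytic in the upper half-plane. By the Paley–Wiener theorem, $\hat v=G\hat f$ defines a bijection $f\mapsto v$ of the real space $L^2(t_s,\infty)$.

Write $Y[f]=\int fY\,dt$, and define real functions $h_1,h_2$ by $\hat h_1=S/G^*$ and $\hat h_2=\hat\chi/G^*$. Parseval's identity gives
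$$\langle|Y^0[f]|^2\rangle=\int v^2,\qquad{\rm Cov}\big(Y^0[f],Q^0(0)\big)=\int vh_1,\qquad\int f\chi=\int vh_2.\tag{19}$$
The performance of the memory will depend on the numbers
$$E=1-\int_{t_s}^\infty h_1^2,\qquad I=\int_{t_s}^\infty h_2^2,\qquad c=\int_{t_s}^\infty h_1h_2,\qquad R=\frac{\sqrt{EI+c^2}}I.\tag{20}$$

#### 2. Optimal decoding.

Let $\epsilon^2$ be the supremum of $(\epsilon_a^2+\epsilon_b^2)/2$ over coherent states of the two signal modes. Let $\epsilon^2_{\min}$ be its infimum over $\kappa$ and over all decoders. From $X^\dagger X+P^\dagger P=a^\dagger a+b^\dagger b+1$, a coherent input has
$$\epsilon_a^2+\epsilon_b^2=V_X+V_P-1,\tag{21}$$
where $V_X=\langle|X_{\rm out}-\langle X_1\rangle|^2\rangle$ and $V_P$ is defined likewise.

Apart from terms in $X(t)$, which only add noise, the unbiased linear estimators are
$$\tilde X=-Y[f_2]/\kappa,\qquad\tilde P=M_1+\kappa Y[f_1],$$
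with $\int f_2\chi=1$ and $\int f_1\chi=0$. Real weights suffice, because the real and imaginary parts of all variables form two independent, identical systems.

Let $v_1,v_2$ correspond to $f_1,f_2$. By Eq. (19), the noises $\tilde X-X_1$ and $\tilde P-P_1$ have variances
$$N_X=\kappa^{-2}\int v_2^2,\qquad N_P=\kappa^2\Big[E+\int_{t_s}^\infty(v_1-h_1)^2\Big].$$
The constrained minima occur at $v_2=h_2/I$ and $v_1=h_1-ch_2/I$, restricted to $t>t_s$. They are
$$N_X=\frac1{\kappa^2I},\qquad N_P=\kappa^2\left(E+\frac{c^2}I\right),\qquad N_XN_P=R^2.\tag{22}$$

For a lower bound we use the quantum Cramér–Rao and van Trees inequalities [21]. They apply to Gaussian states with fixed covariance and a mean linear in unknown parameters. For any measurement, the worst-case mean-square error in a parameter is then at least the smallest variance of an unbiased linear combination of quadratures. The same holds for the average error over a prior of diverging width.

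Homodyning the output of any decoder is such a measurement. Over that prior, therefore, $V_X\ge\frac12+N_X$ and $V_P\ge\frac12+N_P$. Equations (21) and (22) give $\epsilon^2\ge(N_X+N_P)/2\ge R$.

For an upper bound, choose $\kappa$ so that $N_X=N_P=R$. The noises commute with the signal, so $[\tilde X,\tilde P^\dagger]=i(1+\lambda)$ with $\lambda$ real. The Cauchy–Schwarz inequality gives $|\lambda|\le2R$. The commutators $[\tilde X,\tilde X^\dagger]$ and $[\tilde P,\tilde P^\dagger]$ vanish because $\chi$ is odd, and $[\tilde X,\tilde P]=0$. With an auxiliary vacuum pair $X_v,P_v$, set
$$X_{\rm out}=\tilde X+\sqrt{|\lambda|}\,X_v,\qquad P_{\rm out}=\tilde P-{\rm sgn}(\lambda)\sqrt{|\lambda|}\,P_v.$$
This pair is canonical and linear in the optical fields. It can thus be placed in two output modes by a Gaussian unitary and a displacement by $M_1$. Each variance grows by $|\lambda|/2\le R$. Hence, for all $K$, $T$ and $t_s$,
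$$R\le\epsilon^2_{\min}\le2R.\tag{23}$$

#### 3. Storage time.

It remains to evaluate $R$ for large $K$. Let
$$\Delta(x)=\ell(0)-\ell(x)=\frac12\ln\frac{S(0)+\sigma^2}{S(x)+\sigma^2},\qquad t_*=\frac2\pi\int_0^\infty\frac{\Delta(x)}{x^2}dx.\tag{24}$$
Since $\ell$ is even and ${\rm PV}\int_0^\infty dx/(x^2-\omega^2)=0$ for $\omega\ne0$,
$$\psi(\omega)-\omega t_*=\frac{2\omega^3}\pi\,{\rm PV}\!\int_0^\infty\frac{\Delta(x)\,dx}{x^2(x^2-\omega^2)}.\tag{25}$$

As $K\to\infty$, $\Delta$ and its derivative converge locally uniformly, with $\Delta\to\Delta_\infty=x^2/4-\frac12\ln\cosh(\nu x/2)$. Moreover, $|\Delta|\le|\Delta_\infty|\le{\rm const}\cdot x^2$, because adding $\sigma^2$ moves the ratio in Eq. (24) toward one. By dominated convergence, Eq. (25) has a finite limit $\psi_\infty(\omega)$.

Since $|\hat h_1|\le\sqrt S$ and $|\hat h_2|\le2\sqrt S$, it follows that, in $L^2$,
$$e^{-i\omega t_*}\hat h_1\to\sqrt S\,e^{i\psi_\infty},\qquad e^{-i\omega t_*}\hat h_2\to2i\tanh(\nu\omega/2)\sqrt S\,e^{i\psi_\infty}.$$
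Thus $h_1$ and $h_2$ approach fixed profiles translated by $t_*$. The first has squared norm $C(0)=1$. The second is nonzero, and it is orthogonal to the first because $\tanh$ is odd.

If $t_s-t_*\to-\infty$, the integrals in Eq. (20) capture both profiles entirely. Then $E\to0$, $c\to0$, and $I$ has a positive limit. If $t_s-t_*\to+\infty$, then $E\to1$ and $I\to0$.

Finally, put $\omega_K=\sqrt{2\ln K}$, so that $\sigma^2=e^{-\omega_K^2/2}/2$. For $x\ge1$, Eq. (17) gives
$$\Delta(x)=\tfrac14\min(x,\omega_K)^2+O\big(\min(x,\omega_K)\big).$$
The ranges $1<x<\omega_K$ and $x>\omega_K$ each contribute $\omega_K/4+O(\ln\omega_K)$ to the integral in Eq. (24). The range $x<1$ contributes $O(1)$. Restoring units and using Eq. (23), we obtain, as $K\to\infty$ at any fixed $T>0$,
$$\boxed{\;qu\,t_*=\frac{\sqrt{2\ln K}}\pi+O(\ln\ln K),\qquad\epsilon^2_{\min}\to\begin{cases}0,&qu(t_s-t_*)\to-\infty,\\ \infty,&qu(t_s-t_*)\to+\infty.\end{cases}\;}\tag{26}$$

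This is our second storage result. *A free thermal cloud can return coherent states with vanishing added noise after any prescribed number of Doppler times, without rephasing. For this sequence, no decoder can improve the threshold $t_*$.* The physical reason is that ballistic motion makes the grating an analytic function of time. A sufficiently precise reading of its late evolution therefore recovers its value at the moment of writing.

## IV. Discussions

We first evaluate Eq. (15) for cesium at $2\,\mu$K with $q=k$, so that $\Theta\simeq10.1$. Take $N=10^6$, $d=10^5$ and $\eta=4\times10^{-3}$, giving $\kappa^2=200$ and $10.3<\Lambda<10.4$. For coherent probes of up to 100 photons, $w<386$ without squeezing and $w<527$ with 10 dB of squeezing. The guaranteed fidelities are then $F\ge0.67$ and $F\ge0.90$, respectively. The parameters of Ref. [6] give instead $\Theta\approx10^7$, so quantum operation calls for larger angles and colder atoms.

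At large angles, phase matching can be kept with two excitation beams of different frequencies, crossing symmetrically about $z$. Each scatters into the direction of the other. Their fast beat averages out and Eq. (1) is recovered, with a recoil term larger by a factor of order one.

The remaining requirements are demanding, and we give only estimates of them:

- The pulses must be short compared with $1/\kappa qu$ and $m/\hbar q^2\kappa^2$. The smaller of these is $0.2\,\mu$s in the example.
- The trap must restore positions to better than $1/\kappa q\approx10$ nm.
- The record $M_3$ arrives about $12\,\mu$s after the retrieved pulse. That pulse must be delayed, or its displacement accounted for in later data.
- We have neglected optical loss, collisions and the rescattering of spontaneous photons. Rescattering matters when $\eta$ times the free-space optical depth is not small, so a large $d$ is best obtained with a broadband resonator for the weak modes.

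Equation (26) has a narrower status than Eq. (15). It holds in the limit $N,d\to\infty$, and we have not bounded its finite-size corrections. Its decoder generally needs optical squeezing, and the required strength grows as $\ln K\simeq\pi^2(qu\,t_s)^2/2$. Long storage times will therefore need the trap in practice.

Our solution also bears on the factor of four between the two retrieved signals measured in Ref. [6]. By Sec. II C, neither strong writing, nor optical depth, nor spontaneous recoil can produce it in a phase-matched, far-detuned sample. This supports the suggestion of those authors that phase matching is responsible. To lowest order, the mismatch $q^2/k$ reduces the FFWM intensity of a uniform slab by ${\rm sinc}^2(q^2L/2k)$. At their angle this equals $1/4$ for $L\simeq1.9$ mm. Their cloud length is not reported, so this is only a consistency check.

## V. Conclusions

In a phase-matched RIR memory, the atoms respond only to a set of commuting field variables that they cannot modify. This makes the non-volatility and the probe–FFWM symmetry of Ref. [6] valid to all orders, with the recoil correction (8). It also makes the usual sequence entanglement breaking.

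Measuring the transmitted light removes that limitation. With a harmonic trap, three pulses store quantum states at any temperature with the error bound (15). In a large free cloud, the optimal added noise is fixed within a factor of two by Eq. (23), and the storage time obeys the sharp law (26). Quantum storage of light thus requires neither a second internal ground state nor cooling to the motional ground state.
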